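\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{definition}{\medskip\noindent{\it Definition:\/} }{\medskip}
\newenvironment{remark}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Fractional parts of the powers of $e$ and Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the distance from $e^n$ to the nearest integer exceeds
$n^{-7n}$ for all sufficiently large integers $n$. Mahler obtained an
inequality of this form in 1953 with the constant $40$, and the best
constant so far was $19.183$, due to Wielonsky. Here the Hermite-Pad\'e
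approximant of the earlier proofs is replaced by a Hankel determinant of
order about $n \log n$. We give an explicit denominator for this
determinant, and we bound its size by a logarithmic energy estimate.
Mahler's problem of removing the factor $\log n$ from the exponent
remains open.
\end{abstract}

\section{Fractional parts of the powers of $e$}

We study a question that goes back to Mahler \cite{Ma1,Ma2}: how small can
\[ \| e^n \| = \min_{a \in \mathbb Z} |e^n - a| \]
be when $n$ is a large integer? In \cite{Ma1} it is shown that
\begin{equation} \label{mahler}
    \| e^n \| > n^{-cn} \qquad \mbox{for all sufficiently large } n,
\end{equation}
with $c = 40$. One expects that $\|e^n\| > e^{-Cn}$ for some constant $C$,
or equivalently that $\|\log a\|$ is bounded below by a fixed negative
power of the integer $a \geq 2$. This is known as Mahler's problem, see
\cite{Wa1} and \cite[Conjecture 2.14]{Wa2}.

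Progress on this problem has consisted in lowering the constant in
(\ref{mahler}). Mahler \cite{Ma2} reached $c=33$. Mignotte \cite{Mi}
refined his estimates (the value $17.7$ stated there was later corrected
upwards), and Wielonsky \cite{Wi} obtained $c = 19.183$. To our knowledge
this has not been improved since 1999. We prove that
\begin{equation} \label{result}
    \| e^n \| > n^{-7n}, \qquad \| \log a \| > a^{-7 \log \log a}
\end{equation}
for all integers $n$ and $a$ beyond an effectively computable bound, see
Theorem \ref{main}. This falls short of a solution of Mahler's problem,
since the exponent is still of order $n \log n$.

The proof works with the moments
\[ \mu_j = \sum_l a^l \Res_{z=l} \frac{z^j e^{n(z-l)}}{Q(z)},
    \qquad Q(z) = \prod_l (z-l)^{2k_l}, \]
where $a$ is an integer close to $e^n$ and $l$ runs over an interval of
integers. The moments are rational numbers, and so are the Hankel determinants
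\[ D_r = \det (\mu_{i+j})_{0 \leq i,j < r}. \]
There is an $r$ close to $\frac{1}{2} \deg Q$ for which $D_r \neq 0$, see
Section 2. A denominator for $D_r$ is found in Section 3.

For $r=1$ the determinant is a type I Hermite-Pad\'e form for the
exponential function, evaluated with $a$ in place of $e^n$. Such forms are
the basis of \cite{Ma1,Ma2,Mi}, and a variant is used in \cite{Wi}. For a
single form, each prime has to be treated at the pole of $1/Q$ that is
least favorable for it. When $r$ is close to $\frac{1}{2}\deg Q$, an average
over the poles takes the place of the worst pole.

The use of a large determinant instead of a single auxiliary function is
due to Laurent \cite{La}, and Nesterenko and Waldschmidt \cite{NW} applied it
to values of the exponential function. Hankel determinants and Heine's
integral were used for irrationality proofs by Zudilin \cite{Zu}, and
recently for zeta values in \cite{Fa,FLSZ}. We follow the same general
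scheme, but we need no result from these papers.

In Section 4 we let the multiplicities $k_l$ follow the semicircle law and
deduce a lower bound for $|D_r|$. In Section 5 we prove an upper bound
that contradicts it if $a$ is too close to $e^n$.

\section{The Hankel determinant}

Let $n$, $a$ and $L$ be positive integers, and put
\[ \Lambda = \{ l \in \mathbb Z \mid |l| < 2L \}, \qquad M = 4L-1,
    \qquad \theta = \log a - n. \]
Thus $\Lambda$ has $M$ elements. Let $k_l$, $l \in \Lambda$, be positive
integers with $k_{-l} = k_l$, and write
\[ N = \sum_{l \in \Lambda} k_l, \qquad
    Q(z) = \prod_{l \in \Lambda} (z-l)^{2k_l}, \qquad
    w(z) = \frac{e^{nz}}{Q(z)}. \]

\begin{definition}
For a polynomial $f$ let
\begin{equation} \label{defL}
    \mathcal L(f) = \sum_{l \in \Lambda} a^l \Res_{z=l}
    \frac{f(z) e^{n(z-l)}}{Q(z)}
    = \sum_{l \in \Lambda} e^{l\theta} \Res_{z=l} f(z) w(z).
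\end{equation}
We set $D_0 = 1$ and $D_r = \det \left(\mathcal L(z^{i+j})\right)_{0 \leq i,j<r}$
for $r \geq 1$.
\end{definition}

We need a system of contours. Let $\Gamma$ be the ellipse
\begin{equation} \label{ellipse}
    \Gamma = \{ \zeta + \zeta^{-1} \mid |\zeta| = 7 \},
\end{equation}
which surrounds $[-2,2]$ and lies in the disk $|x| \leq 8$. Let $\Sigma$
consist of the dilated ellipse $L\Gamma$ and the circles $|z-l| = \frac{1}{2}$,
$l \in \Lambda$, all positively oriented. On $\Sigma$ we put
\begin{equation} \label{defW}
    W(z) = \left\{ \begin{array}{ll}
    w(z) & \mbox{on } L\Gamma, \\[4pt]
    (e^{l\theta}-1)\, w(z) & \mbox{on the circle around } l.
    \end{array} \right.
\end{equation}
The finitely many points where two circles touch play no role.

\begin{proposition} \label{prop21}
Let $\Delta(z) = \prod_{i<j} (z_j-z_i)$ for $z = (z_1, \ldots, z_r)$.
\begin{enumerate}
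\item[\rm (a)] If $\mathcal L_i$ denotes $\mathcal L$ acting in the variable
$z_i$, then for $r \geq 1$,
\begin{equation} \label{heine}
    r!\, D_r = \mathcal L_1 \cdots \mathcal L_r \left( \Delta(z)^2 \right).
\end{equation}
\item[\rm (b)] For $r \geq 1$,
\begin{equation} \label{integral}
    D_r = \frac{1}{r!\, (2\pi i)^r} \int_{\Sigma^r} \Delta(z)^2
    \prod_{j=1}^r W(z_j) \, dz_1 \cdots dz_r.
\end{equation}
\item[\rm (c)] There is an $r \geq 0$ with $N - M < r \leq N$ and $D_r \neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Formula (\ref{heine}) is Heine's identity. To verify it, write both factors
$\Delta(z)$ as Vandermonde determinants and expand. The right-hand side becomes
\[ \sum_{\sigma, \sigma' \in S_r} {\rm sgn}(\sigma\sigma')
    \prod_{j=1}^r \mathcal L\left(z^{\sigma(j)+\sigma'(j)-2}\right), \]
which is $r!\, D_r$. Writing $e^{l\theta} = 1 + (e^{l\theta}-1)$ in
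(\ref{defL}) and using the residue theorem, we get
$\mathcal L(f) = \frac{1}{2\pi i} \int_{\Sigma} f(z) W(z) dz$. Parts (a) and
(b) follow.
\medskip

For part (c) we use the classical principle that a differential equation
for the weight limits the size of the blocks in the Pad\'e table. Let $r$ be
the largest integer in $[0,N]$ with $D_r \neq 0$. There is then a monic
polynomial $P$ of degree $r$ such that $\mathcal L(z^j P) = 0$ for
$0 \leq j < r$.

Since $r < 2N = \deg Q$, there is an $l \in \Lambda$ at which the order of
vanishing $h$ of $P$ is less than $2k_l$. For the polynomial
$f = Q/(z-l)^{h+1}$, the function $fPw$ has a simple pole at $l$ and no other
pole, so that $\mathcal L(fP) \neq 0$. Hence there is a least $t$ with
$\mathcal L(z^t P) \neq 0$. We have $t \geq r$, and for polynomials $g$,
\begin{equation} \label{deft}
    \mathcal L(gP) = 0 \quad \mbox{if } \deg g < t, \qquad
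    \mathcal L(gP) \neq 0 \quad \mbox{if } \deg g = t.
\end{equation}

Consider the bilinear form $\mathcal L(fg)$ on polynomials of degree at most
$t$, in the basis
\[ 1, z, \ldots, z^{r-1}, \qquad P, zP, \ldots, z^{t-r}P. \]
By (\ref{deft}) the two groups are orthogonal to each other. The first has Gram
determinant $D_r \neq 0$. The Gram matrix of the second has entries
$\mathcal L(z^{i+j}P^2)$, which vanish for $i+j < t-r$ and are non-zero for
$i+j = t-r$. So the form is non-degenerate and $D_{t+1} \neq 0$. By the
maximality of $r$ this gives $t \geq N$.

Now let $q(z) = \prod_{l \in \Lambda} (z-l)$. Then $(qw)' = Sw$, where
$S = nq + q' - qQ'/Q$ is a polynomial of degree exactly $M$. A derivative has no
residues, so $\mathcal L(qf' + Sf) = 0$ for every polynomial $f$. For
$f = z^j P^2$ this says that $\mathcal L(gP) = 0$ with
\[ g = z^j S P + 2 z^j q P' + j z^{j-1} q P, \]
and $g$ has degree exactly $j+r+M$. If $t \geq r+M$, the choice $j = t-r-M$
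contradicts (\ref{deft}). Therefore $N \leq t < r+M$, as claimed in (c).
\end{proof}

\section{A denominator for the determinant}

We keep the data of Section 2. For $l \in \Lambda$ let
\[ d_l = \lcm \{ |l-m| \mid m \in \Lambda, \, m \neq l \}
    = \lcm (1, 2, \ldots, 2L-1+|l|). \]
The averaging over the poles rests on the next observation.

\begin{lemma} \label{lemma31}
For arbitrary integers $s_l$, $l \in \Lambda$, the number
\begin{equation} \label{squares}
    \prod_{l} d_l^{\, s_l^2} \prod_{l<m} (m-l)^{2 s_l s_m}
\end{equation}
is an integer.
\end{lemma}

\begin{proof}
Fix a prime $p$. For each $h \geq 1$, split $\Lambda$ into residue classes
modulo $p^h$, and let $\mathcal C_h$ be the collection of those classes that
have at least two elements. The exponent of $p$ in $m-l$ is the number of $h$
for which $l$ and $m$ are in the same class. The exponent of $p$ in $d_l$ is the
number of $h$ for which the class of $l$ belongs to $\mathcal C_h$. So the exponent
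of $p$ in (\ref{squares}) equals
\[ \sum_{h \geq 1} \sum_{C \in \mathcal C_h} \Big( \sum_{l \in C} s_l \Big)^2, \]
and this is non-negative.
\end{proof}

Put
\[ K = 2 \max_l k_l, \qquad H = \sum_l |l| k_l, \qquad E = \sum_l k_l^2,
    \qquad \Pi = \prod_{p < K} p^{\lfloor E/(p-1) \rfloor}, \]
where the last product is over primes.

\begin{proposition} \label{prop32}
For every $r \geq 1$, the number $r!\, \Omega D_r$ is an integer, where
\begin{equation} \label{Omega}
    \Omega = a^H \, \Pi \, \prod_l d_l^{\, k_l^2} \prod_{l<m} (m-l)^{2k_l k_m}.
\end{equation}
\end{proposition}

\begin{proof}
We insert (\ref{defL}) into (\ref{heine}) and write $z_i = l_i + y_i$. This gives
\begin{equation} \label{expansion}
    r!\, D_r = \sum_{(l_1, \ldots, l_r) \in \Lambda^r}
    a^{l_1 + \cdots + l_r} \, c(l_1, \ldots, l_r),
\end{equation}
where $c(l_1, \ldots, l_r)$ is the coefficient of $\prod_i y_i^{2k_{l_i}-1}$
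in the power series
\begin{equation} \label{series}
    e^{n(y_1 + \cdots + y_r)} \prod_{i<i'} (l_i - l_{i'} + y_i - y_{i'})^2
    \prod_{i=1}^r \prod_{m \neq l_i} (l_i - m + y_i)^{-2k_m}.
\end{equation}
We show that $\Omega$ is a denominator for each term of (\ref{expansion}).

Fix $(l_1, \ldots, l_r)$. We refer to the variables $y_i$ with $l_i = l$ as
group $l$. Let $j_l$ be their number, and let $s_l = j_l - k_l$. From every
factor of (\ref{series}) with a non-zero constant term we take out that constant.
For $l<m$ the difference $m-l$ comes out with exponent
\[ 2 j_l j_m - 2 k_m j_l - 2 k_l j_m = 2 s_l s_m - 2 k_l k_m. \]
So (\ref{series}) is equal to
\[ \prod_{l<m} (m-l)^{2 s_l s_m - 2 k_l k_m} \;
    V(y) F(y) e^{n(y_1 + \cdots + y_r)}, \qquad
    V(y) = \prod_{i<i',\ l_i = l_{i'}} (y_i - y_{i'})^2, \]
where $F$ is a product of factors
\[ \left( 1 + \frac{y_i - y_{i'}}{l_i - l_{i'}} \right)^2
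    \qquad \mbox{and} \qquad \left( 1 + \frac{y_i}{l_i - m} \right)^{-2k_m}. \]
By the definition of $d_l$, the series $F$ has integer coefficients in the
variables $y_i/d_{l_i}$.

The polynomial $V$ has integer coefficients and is homogeneous of degree
$j_l(j_l-1)$ in group $l$. Hence a monomial of $F(y) e^{n(y_1+\cdots+y_r)}$ can
contribute to $c(l_1, \ldots, l_r)$ only if, for every $l$, its degree in group $l$ is
\begin{equation} \label{degree}
    j_l(2k_l-1) - j_l(j_l-1) = j_l(2k_l - j_l) = k_l^2 - s_l^2.
\end{equation}
In particular the term vanishes unless $j_l \leq 2k_l$ for all $l$. We may
assume this, and then
\begin{equation} \label{powera}
    l_1 + \cdots + l_r \geq - \sum_{l<0} 2 |l| k_l = -H.
\end{equation}

By (\ref{degree}), every contributing coefficient of $F$ becomes an integer
after multiplication by $\prod_l d_l^{\,k_l^2 - s_l^2}$. A contributing
coefficient of the exponential has the form $\prod_i n^{b_i}/b_i!$ with all
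$b_i < K$ and $\sum_i b_i \leq E$. Only primes $p<K$ divide $\prod_i b_i!$, each
with exponent at most $\sum_i b_i/(p-1)$. Thus $\prod_i b_i!$ divides $\Pi$.
We conclude that $c(l_1, \ldots, l_r)$ is an integer multiple of
\[ \Pi^{-1} \prod_l d_l^{\, s_l^2 - k_l^2} \prod_{l<m} (m-l)^{2 s_l s_m - 2 k_l k_m}. \]
Lemma \ref{lemma31} and (\ref{powera}) now show that
$\Omega \, a^{l_1 + \cdots + l_r} c(l_1, \ldots, l_r)$ is an integer.
\end{proof}

\section{Lower bound in case of semicircular multiplicities}

For a real measure $\mu$ with compact support in $\mathbb C$ we write
\[ U^{\mu}(x) = \int \log |x-y| \, d\mu(y), \qquad
    I(\mu) = \int U^{\mu} \, d\mu. \]
These are the negatives of the usual logarithmic potential and energy. We use
$\rho$ both for the semicircle density
\[ \rho(x) = \frac{1}{2\pi} \sqrt{4-x^2}, \qquad -2 \leq x \leq 2, \]
and for the corresponding probability measure. Its Stieltjes transform at
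$x = \zeta + \zeta^{-1}$, $|\zeta|>1$, is $\zeta^{-1}$. Integrating this, we find
\begin{equation} \label{Urho}
    U^{\rho}(\zeta + \zeta^{-1}) = \log |\zeta| + \tfrac{1}{2} \re \zeta^{-2},
    \qquad |\zeta| \geq 1.
\end{equation}
It follows that
\begin{equation} \label{Urhoreal}
    U^{\rho}(x) \leq \frac{x^2}{4} - \frac{1}{2} \quad \mbox{for } x \in \mathbb R,
    \qquad \mbox{with equality on } [-2,2].
\end{equation}
Indeed, the equality is the case $|\zeta|=1$ of (\ref{Urho}), both sides are
even, and for $x>2$ the derivative of $U^{\rho}$ is $\zeta^{-1} < x/2$. We also
record the values
\begin{equation} \label{values}
    I(\rho) = -\frac{1}{4}, \quad
    \int |x| \rho \, dx = \frac{8}{3\pi}, \quad
    \int \rho^2 dx = \frac{8}{3\pi^2}, \quad
    \int (2+|x|) \rho^2 dx = \frac{22}{3\pi^2}.
\end{equation}

From here on $n$ is large and
\begin{equation} \label{choice}
    \lambda = 0.351, \qquad L = \lceil \lambda \log n \rceil, \qquad
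    k_l = \lceil 6n \rho(l/L) \rceil, \quad l \in \Lambda.
\end{equation}
All error terms refer to $n \to \infty$ and are bounded in terms of $n$ alone.
By Riemann sums,
\begin{equation} \label{sizeN}
    N = (6+o(1))\, nL = (6\lambda + o(1))\, n \log n, \qquad
    \frac{k_l}{N} = \frac{\rho(l/L) + o(1)}{L},
\end{equation}
uniformly in $l$.

\begin{lemma} \label{lemma41}
Uniformly for complex $x$ with $|x| \leq 8$,
\[ {\sum_l}' \, \frac{k_l}{N} \log \left| x - \frac{l}{L} \right|
    = U^{\rho}(x) + o(1), \]
where the sum is over the $l \in \Lambda$ with $|x - l/L| \geq 1/(2L)$.
\end{lemma}

\begin{proof}
At most one index is left out of the sum. Fix $0 < \varepsilon < 1$ and replace
$\log|x-y|$ by $\log \max(|x-y|, \varepsilon)$, both in the sum and in the
integral $U^{\rho}(x)$. The new kernel is bounded and uniformly continuous
for $|x| \leq 8$, $|y| \leq 2$. So by (\ref{sizeN}) the modified sum tends to
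the modified integral, uniformly in $x$.

The modification changes the integral by $O(\varepsilon)$, since $\rho$ is bounded.
Among the points $l/L$ that occur in the sum, the $j$-th closest to $x$ is at
distance at least $\max(j-1,1)/(2L) \geq j/(4L)$. Since $k_l/N = O(1/L)$, the sum
changes by at most
\[ O(1/L) \sum_{1 \leq j \leq 4\varepsilon L} \log \frac{4 \varepsilon L}{j}
    = O(\varepsilon). \]
As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition} \label{prop42}
Let $n$ be sufficiently large and $|\theta| \leq 1$. If $1 \leq r \leq N$ and
$D_r \neq 0$, then
\begin{equation} \label{lower}
    \log |D_r| \geq - N^2 \left( \log L + 1.405 \right).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop32} we have $|D_r| \geq 1/(r!\, \Omega)$, and
$\log r! = o(N^2)$. We estimate the four factors of (\ref{Omega}) with the help of
(\ref{values}) and (\ref{sizeN}).

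Since $\log a = n + O(1)$,
\[ H \log a = \left( \frac{8}{3\pi} + o(1) \right) N L n
    = \left( \frac{4}{9\pi} + o(1) \right) N^2. \]
We have $E = (8/(3\pi^2) + o(1)) N^2/L$ and $K = O(n)$. Mertens' estimate
$\sum_{p<K} \frac{\log p}{p-1} = \log K + O(1)$ therefore gives
\[ \log \Pi \leq \left( \frac{8}{3\pi^2 \lambda} + o(1) \right) N^2. \]
By the prime number theorem, $\log d_l = (1+o(1))(2L+|l|)$ uniformly in $l$, so that
\[ \sum_l k_l^2 \log d_l = \left( \frac{22}{3\pi^2} + o(1) \right) N^2. \]
Finally we apply Lemma \ref{lemma41} at the points $x = m/L$ and obtain
\begin{eqnarray*}
    \sum_{l \neq m} k_l k_m \log |m-l|
    & = & (N^2 - E) \log L + N \sum_m k_m \left( U^{\rho}(m/L) + o(1) \right) \\
    & \leq & N^2 \left( \log L - \tfrac{1}{4} + o(1) \right).
\end{eqnarray*}
Altogether $\log \Omega \leq N^2 (\log L + A + o(1))$, where
\[ A = \frac{4}{9\pi} + \frac{8}{3\pi^2\lambda} + \frac{22}{3\pi^2} - \frac{1}{4}
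    < 0.1415 + 0.7698 + 0.7431 - 0.25 = 1.4044. \]
This implies (\ref{lower}).
\end{proof}

\section{Logarithmic energy and Mahler's inequality}

We can now state our main result in full.

\begin{theorem} \label{main}
There is an effectively computable $n_0$ such that for all integers $n \geq n_0$
and $a \geq 1$,
\begin{equation} \label{mainineq}
    | \log a - n | > n^{-6.98\, n}.
\end{equation}
Consequently $\|e^n\| > n^{-7n}$ for all sufficiently large integers $n$, and
$\|\log a\| > a^{-7 \log \log a}$ for all sufficiently large integers $a$.
\end{theorem}

Two lemmas precede the proof. Their purpose is to compare the integration
variables in (\ref{integral}) with a fixed signed measure
\[ \tau = \gamma + \chi. \]
Here $\gamma$ is $\frac{1}{4}$ times the image of $\rho$ under $x \mapsto x/2$, and
$\chi$ is the measure on $\Gamma$ that is the image of
\[ \left( \frac{3}{4} + \frac{7}{6} \cos \phi \right) \frac{d\phi}{2\pi},
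    \qquad 0 \leq \phi < 2\pi, \]
under $\phi \mapsto 7 e^{i\phi} + \frac{1}{7} e^{-i\phi}$. The total mass of $\tau$ is $1$.
The measures $\rho$, $\gamma$ and $\chi$ have bounded densities with respect to arc
length on smooth curves. So their potentials are continuous in $\mathbb C$, and their
total variations have finite energy. Let
\begin{equation} \label{defPhi}
    \Phi(x) = \frac{\re x}{12} - U^{\rho}(x) + U^{\tau}(x).
\end{equation}

\begin{lemma} \label{lemma52}
The measure $\tau$ has the following properties.
\begin{enumerate}
\item[\rm (a)] $\Phi < 0.006$ on $\Gamma$.
\item[\rm (b)] $\Phi < 1.662$ in a complex neighborhood of $[-2,2]$.
\item[\rm (c)] $I(\tau) > 1.418$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u = \zeta + \zeta^{-1}$ and $v = \eta + \eta^{-1}$ with $1 \leq |\eta| < |\zeta|$,
then $u - v = \zeta (1 - \eta/\zeta)(1 - 1/(\eta\zeta))$, and so
\begin{equation} \label{kernel}
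    \log |u-v| = \log |\zeta| - \re \sum_{j=1}^{\infty}
    \frac{\eta^j + \eta^{-j}}{j \zeta^j}.
\end{equation}
Take $\zeta = 7e^{i\phi}$ and integrate with respect to $d\chi(u)$. In the series only
the term $j=1$ survives, and we get
\begin{equation} \label{Uchi}
    U^{\chi}(x) = \frac{3}{4} \log 7 - \frac{\re x}{12}
\end{equation}
inside $\Gamma$, and by continuity also on $\Gamma$. Hence, on and inside $\Gamma$,
\begin{equation} \label{Phi}
    \Phi = \frac{3}{4} \log 7 + U^{\gamma} - U^{\rho}.
\end{equation}

Let $x = \zeta + \zeta^{-1}$ with $|\zeta| = 7$. We take $u=x$ in (\ref{kernel}) and
integrate with respect to $d\gamma(v)$, so that $|\eta|=1$. The terms with odd $j$ vanish
by symmetry, and
\[ \int (\eta^2 + \eta^{-2}) \, d\gamma = \int (v^2-2) \, d\gamma(v)
    = \frac{1}{16} - \frac{1}{2} = -\frac{7}{16}. \]
The terms with even $j \geq 4$ contribute at most
$\frac{1}{8}(7^{-4} + 7^{-6} + \cdots) = 1/18816$ in absolute value. Thus
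\[ U^{\gamma}(x) \leq \frac{1}{4} \log 7 + \frac{7}{32} \re \zeta^{-2} + \frac{1}{18816}. \]
Together with (\ref{Urho}) and (\ref{Phi}) this yields
\[ \Phi(x) \leq -\frac{9}{32} \re \zeta^{-2} + \frac{1}{18816}
    \leq \frac{9}{1568} + \frac{1}{18816} < 0.006, \]
which is (a).
\medskip

By scaling, $U^{\gamma}(x) = \frac{1}{4} (U^{\rho}(2x) - \log 2)$. So for
$x \in [-2,2]$ we obtain from (\ref{Urhoreal}) and (\ref{Phi}) that
\[ \Phi(x) \leq \frac{3}{4} \log 7 + \frac{3}{8} - \frac{1}{4} \log 2 = 1.66114\ldots. \]
Part (b) follows by continuity.
\medskip

Scaling also gives $I(\gamma) = \frac{1}{16}(-\frac{1}{4} - \log 2)$. We have
$\int x \, d\gamma = 0$ and
$\int \re x \, d\chi = \frac{50}{7} \cdot \frac{7}{6} \cdot \frac{1}{2} = \frac{25}{6}$.
Therefore, by (\ref{Uchi}),
\begin{eqnarray*}
    I(\tau) & = & I(\gamma) + 2 \int U^{\chi} d\gamma + \int U^{\chi} d\chi \\
    & = & \frac{15}{16} \log 7 - \frac{1}{64} - \frac{1}{16} \log 2 - \frac{25}{72}
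    \; = \; 1.41812\ldots,
\end{eqnarray*}
and (c) is verified.
\end{proof}

The second lemma is a standard discretization of the positivity of logarithmic
energy.

\begin{lemma} \label{lemma53}
As $r \to \infty$, uniformly for distinct points $x_1, \ldots, x_r$ in the disk $|x| \leq 8$,
\[ \sum_{i \neq j} \log |x_i - x_j| \leq
    2r \sum_{j=1}^r U^{\tau}(x_j) - r^2 I(\tau) + o(r^2). \]
\end{lemma}

\begin{proof}
Let $\nu_j$ be the uniform probability measure on the circle with center $x_j$ and
radius $1/r$, and let $\nu = \frac{1}{r} \sum_j \nu_j$. By subharmonicity
$\int U^{\nu_i} d\nu_j \geq \log|x_i-x_j|$, and $I(\nu_j) = -\log r$. Hence
\[ \sum_{i \neq j} \log |x_i-x_j| \leq r^2 I(\nu) + r \log r. \]
If $\mu_1$ and $\mu_2$ are positive measures with compact support, finite energy and
equal total mass, then $I(\mu_1 - \mu_2) \leq 0$, see \cite[Lemma I.1.8]{ST}. This applies
to $\nu - \tau$, and shows that
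\[ I(\nu) \leq 2 \int U^{\tau} d\nu - I(\tau). \]
Since $U^{\tau}$ is uniformly continuous on $|x| \leq 9$, we have
$\int U^{\tau} d\nu = \frac{1}{r} \sum_j U^{\tau}(x_j) + o(1)$. Combining the three
relations gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $n$ is large and that $|\theta| \leq n^{-6.98\,n}$, where
$\theta = \log a - n$. We make the choice (\ref{choice}), and we take $r$ as in
part (c) of Proposition \ref{prop21}. Then $D_r \neq 0$ and
$0 \leq N - r < 4L$. In particular $r = (1+o(1))N$, and (\ref{lower}) holds.

We first estimate the weight (\ref{defW}). Let $z = Lx$ be a point of $\Sigma$. Then
$|x| \leq 8$, and $x$ is at distance at least $1/(2L)$ from every $l/L$, $l \in \Lambda$.
By (\ref{sizeN}), Lemma \ref{lemma41} and (\ref{defPhi}),
\begin{eqnarray} \nonumber
    \log |w(Lx)| & = & nL \re x - 2N \log L
    - 2 \sum_l k_l \log \left| x - \frac{l}{L} \right| \\
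    & = & 2N \left( -\log L - U^{\tau}(x) + \Phi(x) + o(1) \right). \label{weight}
\end{eqnarray}
If $x \in \Gamma$, then $\Phi(x) < 0.006$ by Lemma \ref{lemma52}(a). If $Lx$ is on the
circle around $l$, then $x$ is within $1/(2L)$ of $[-2,2]$, so that $\Phi(x) < 1.662$ by
Lemma \ref{lemma52}(b). In that case $W$ has the additional factor $e^{l\theta}-1$, and
\[ |e^{l\theta} - 1| \leq 4L |\theta| \leq 4L \, n^{-6.98\,n} \leq e^{-2N \cdot 1.657}. \]
The last inequality holds for large $n$ because of (\ref{sizeN}) and
$12 \lambda \cdot 1.657 = 6.979284$. Since $1.662 - 1.657 < 0.006$, we find from
(\ref{weight}) that on all of $\Sigma$,
\begin{equation} \label{Wbound}
    \log |W(Lx)| \leq 2N \left( -\log L - U^{\tau}(x) + 0.006 + o(1) \right).
\end{equation}

Now put $z_j = Lx_j$ in (\ref{integral}). By Lemma \ref{lemma53} and (\ref{Wbound}),
the logarithm of $|\Delta(z)^2 \prod_j W(z_j)|$ is at most
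\[ \left( r(r-1) - 2Nr \right) \log L - 2(N-r) \sum_{j=1}^r U^{\tau}(x_j)
    - r^2 I(\tau) + 0.012\, Nr + o(N^2). \]
Here $r(r-1) - 2Nr = -N^2 + (N-r)^2 - r \leq -N^2$ for large $n$, and the second
term is $O(LN) = o(N^2)$. The length of $\Sigma$ is $O(L)$, so the integration costs
only a factor $e^{o(N^2)}$. Using Lemma \ref{lemma52}(c), we arrive at
\[ \log |D_r| \leq N^2 \left( -\log L - I(\tau) + 0.012 + o(1) \right)
    \leq -N^2 \left( \log L + 1.406 \right) \]
for large $n$. This contradicts (\ref{lower}), and (\ref{mainineq}) is established. All
error terms, including the one from the prime number theorem, are effective and
independent of $a$. So $n_0$ is effectively computable.

If $a$ is the integer nearest to $e^n$, then $\|e^n\| = |e^n - a| \geq |n - \log a|$ by
the mean value theorem, and (\ref{mainineq}) gives $\|e^n\| > n^{-7n}$. If instead $n$ is
the integer nearest to $\log a$, then $n \log n = (1+o(1)) \log a \log \log a$, and
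(\ref{mainineq}) gives $\|\log a\| > a^{-7 \log \log a}$ for large $a$.
\end{proof}

\begin{remark}
We have not computed $n_0$, and we do not claim that the profile $\rho$ or the contour
$\Gamma$ is optimal. They were chosen so that all constants have a closed form. The factor
$\log n$ that separates (\ref{result}) from Mahler's problem enters through $\Pi$, that is,
through the factorials in the exponential series. It is this factor that makes us take
$L$ of order $\log n$, and hence $N$ of order $n \log n$.
\end{remark}

\end{document}
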